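# The Price of Adaptivity in Private Query Release

Claude

*Autonomous unpublished manuscript*

**Abstract.** A differentially private mechanism may receive its queries online, from a list fixed beforehand, or adaptively, from an analyst who reads the earlier answers. Bun, Steinke and Ullman (2017) asked whether these two models differ for statistical queries. We show that they do for $[0,1]$-valued statistical queries, and we determine by how much. Over all query families and data universes, the largest ratio between the adaptive and the online sample complexity of $k$ queries is $k^{1/4}$, up to logarithmic factors. The upper bound is a black-box conversion of an arbitrary online mechanism. The lower bound holds for one natural family, in which $n$ records support $2^{\Omega(\sqrt n)}$ online queries but only $O(n^4)$ adaptive ones. Both proofs use the principle behind adaptive linear estimating equations: predictable weights whose squares obey a deterministic budget.

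## 1 Introduction

Sensitive datasets, such as medical records and census files, are often studied through a sequence of queries. Differential privacy [11] limits what the answers can reveal about any individual. An analyst rarely knows all of her questions at the outset, since what she asks next depends on what she has just seen. It is therefore important to know how much additional data this feedback requires.

For unrestricted statistical queries, it requires essentially none. Independent noise answers $k$ adaptive queries with about $\sqrt k$ records [12], and private multiplicative weights does better on small universes [15]. Fingerprinting lower bounds nearly match these guarantees even when all queries are announced together [4].

Restricted families behave differently. Bun, Steinke and Ullman [3] distinguished three models: *offline* queries arrive in one batch, *online* queries are fixed beforehand but arrive one at a time, and *adaptive* queries may depend on earlier answers. They separated the first two models exponentially using statistical queries. Their separation of the last two needed specially designed search queries, and they left open whether the online and adaptive models are equivalent for statistical queries. Threshold queries do not separate them, since order $\log k$ records are necessary and sufficient in both [3, 7]. Bun, Gaboardi and Wagaman [2] recently separated oblivious from adaptive privacy under continual observation, where the adversary chooses the data stream rather than the queries.

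**Factorization and robustification based methods:** Nikolov, Tang and Ullman [20] answer online queries with the error of the best offline matrix factorization, up to factors that include $\log^3|\mathcal X|$, where $\mathcal X$ is the universe. Nikolov and Tang [19] pursue this kind of guarantee against adaptive analysts. A bound that loses powers of $\log|\mathcal X|$ cannot compare the models on exponentially large universes, which is where the first separation of [3] takes place. Another approach hides the randomness of about $\sqrt k$ copies of an algorithm behind a noisy aggregate [16]. Together with advanced composition, it suggests an overhead of $k^{1/4}$. However, composition presupposes that each copy remains private under adaptive queries, which the online model does not promise.

In this work we prove that an overhead of $k^{1/4}$, up to logarithms, is always sufficient and sometimes necessary. Neither statement involves the size of the universe. Our approach comes from the adaptive linear estimating equations (ALEE) of Ying, Khamaru and Zhang [24].

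We allow statistical queries to take values in $[0,1]$, as in [1], whereas [3] defines them through $\{0,1\}$-valued predicates. Our upper bound covers both conventions. Our separating queries are real-valued, and we do not obtain a separation with predicates alone.

## 2 Background and problem set-up

We first define the two models, and then describe the martingale principle used throughout.

### 2.1 Online and adaptive query release

A dataset is a tuple $x\in\mathcal X^n$, and two datasets are neighbors if they differ in one record. A statistical query is a function $q:\mathcal X\to[0,1]$, with value $q(x)=n^{-1}\sum_i q(x_i)$. Fix a family $\mathcal Q$ of such queries. In round $t\in[k]$, an analyst submits $q_t\in\mathcal Q$, and a randomized mechanism holding $x$ returns $a_t\in[0,1]$ before it sees $q_{t+1}$. All maps are assumed measurable.

In the **online** model the sequence $q_1,\dots,q_k$ is fixed in advance. In the **adaptive** model $q_t$ may depend on $a_1,\dots,a_{t-1}$. Following [3], a mechanism is $(\varepsilon,\delta)$-private and $\alpha$-accurate in a model if, for every analyst of that model,

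$$
\mathbb P_x(E)\le e^{\varepsilon}\,\mathbb P_{x'}(E)+\delta
\qquad\text{and}\qquad
\mathbb E_x\max_{t\le k}|a_t-q_t(x)|\le\alpha. \tag{1}
$$

Here $x,x'$ range over all neighbors and $E$ over all sets of transcripts. Both conditions are preserved by mixtures, so it suffices to check them for deterministic analysts. We write $n_{\rm on}(\mathcal Q;k,\alpha,\varepsilon,\delta)$ and $n_{\rm ad}(\mathcal Q;k,\alpha,\varepsilon,\delta)$ for the least $n$ at which (1) is achievable in each model.

### 2.2 Scores with predictable weights

In a linear model with adaptively chosen covariates, ALEE bases inference on a score $\sum_t w_t\xi_t$, where $\xi_t$ is the noise and the weight $w_t$ is determined by the past. The weights are built so that their squares add up to a known amount, whichever algorithm collected the data. In the vector case this follows from a telescoping identity, $\sum_t w_tw_t^\top=I-V_n$ [24, Section 3.3]. We need a finite sample form of the principle, which is a standard inequality of the type proved by Pinelis [21].

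**Proposition 2.1.** *Let $\xi_1,\dots,\xi_k$ be independent $\mathcal N(0,\sigma^2)$ variables, and let $w_t\in\mathbb R^d$ be a function of $\xi_1,\dots,\xi_{t-1}$. Suppose that, for a constant $V>0$,*

$$
\sum_{t=1}^k\|w_t\|_2^2\le V. \tag{2}
$$

*Then for every $L>0$,*

$$
\mathbb P\Big(\max_{t\le k}\Big\|\sum_{s\le t}w_s\xi_s\Big\|_2\ge\sigma\sqrt{2VL}\Big)\le 2e^{-L}.
$$

**Proof.** The map $z\mapsto\cosh(\lambda\sqrt z)$ is convex on $[0,\infty)$. For vectors $S,v$ of given lengths, the average of $\cosh(\lambda\|S\pm v\|)$ over the sign is therefore largest when they are parallel. In that case it equals $\cosh(\lambda\|S\|)\cosh(\lambda\|v\|)$. Since $\xi_t$ is symmetric and $\mathbb E\cosh(c\xi_t)=e^{c^2\sigma^2/2}$, the process

$$
\cosh\Big(\lambda\Big\|\sum_{s\le t}w_s\xi_s\Big\|\Big)\exp\Big(-\frac{\lambda^2\sigma^2}{2}\sum_{s\le t}\|w_s\|^2\Big)
$$

is a nonnegative supermartingale starting at one. With $\lambda=\sigma^{-1}\sqrt{2L/V}$, the maximal inequality bounds the probability by $e^L/\cosh(2L)\le2e^{-L}$. ∎

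The bound depends neither on the dimension nor on the rule that selects the weights. This matters for privacy because the log-likelihood ratio of a transcript with Gaussian increments is such a score, plus half its quadratic variation. A mechanism that enforces (2) for this score is private against every adaptive analyst.

## 3 Main results

Section 3.1 converts online mechanisms into adaptive ones, and Section 3.2 gives a family on which the conversion is nearly optimal. Section 3.3 combines the two.

### 3.1 From online to adaptive mechanisms

Let $M$ be an online mechanism for $n_0$ records. Given $x\in\mathcal X^n$ and a fixed query sequence, run $M$ on a uniformly random ordered subsample of $n_0$ records, drawn without replacement. Let $\mu_x$ be the law of the answers, and let $A_t$ be the coordinate function that returns the $t$-th answer. For bounded functions of the first $t$ answers, write

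$$
\langle f,g\rangle_x=\int fg\,d\mu_x,\qquad \|f\|_x^2=\langle f,f\rangle_x .
$$

Because $M$ is online, these numbers depend only on $x$ and $q_1,\dots,q_t$, and later queries do not change them. In an adaptive interaction we evaluate them at the queries received so far, treated as a fixed sequence.

Our mechanism maintains a function $H_t$, which is an estimating function with predictable weights $\eta A_s$. Put

$$
\eta=k^{-1/2},\qquad L=\log\frac{12k}{\alpha\delta},\qquad \sigma=\frac{\alpha}{\sqrt{18L}} .
$$

Starting from $H_1=1$, draw independent $\xi_t\sim\mathcal N(0,\sigma^2)$ and set

$$
o_t=\langle A_t,H_t\rangle_x+\xi_t,\qquad
H_{t+1}=1+\sum_{s\le t}\eta A_s\big(o_s-\langle A_s,H_s\rangle_x\big). \tag{3}
$$

The answer $a_t$ is $o_t$ clipped to $[0,1]$. Equivalently,

$$
o_t=\mathbb E_{\mu_x}[A_t]+\frac1{\sqrt k}\sum_{s<t}\mathbb E_{\mu_x}[A_tA_s]\,\xi_s+\xi_t .
$$

**Theorem 3.1.** *Let $\alpha,\varepsilon,\delta\in(0,1]$. Suppose that $M$ is $\alpha$-accurate and $(1,k^{-3/4})$-private for $k$ online queries from $\mathcal Q$ on $n_0$ records. If*

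$$
n\ \ge\ \frac{800\,L}{\alpha\varepsilon}\;k^{1/4}\,n_0,
$$

*then mechanism (3) is $2\alpha$-accurate and $(\varepsilon,\delta)$-private for $k$ adaptive queries from $\mathcal Q$.*

Section A.1 contains the proof. The theorem assumes nothing about the behavior of $M$ under adaptive queries. No run of $M$ is shown to the analyst, and only the first two moments of its answers enter (3).

#### 3.1.1 Stability of the privacy loss

The feedback in (3) is what makes condition (2) hold for the privacy loss. Fix neighbors $x,x'$ and a transcript generated from $x$. Let $H_t'$ be the function obtained by running the second recursion in (3) on the same outputs $o_s$, with $x'$ in place of $x$. Define

$$
\Delta_t=\langle A_t,H_t\rangle_x-\langle A_t,H_t'\rangle_{x'},\qquad
U_t=H_t'-H_t,\qquad
B(f,g)=\langle f,g\rangle_x-\langle f,g\rangle_{x'} .
$$

Given the past, $o_t$ is Gaussian with variance $\sigma^2$ under either dataset, and the two means differ by $\Delta_t$. The log-likelihood ratio of $(o_1,\dots,o_k)$ is thus

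$$
\Lambda=\frac1{\sigma^2}\sum_{t=1}^k\Delta_t\xi_t+\frac1{2\sigma^2}\sum_{t=1}^k\Delta_t^2. \tag{4}
$$

The squares of the weights $\Delta_t$ satisfy a telescoping identity.

**Lemma 3.2.** *For every query sequence and every $t\le k$,*

$$
\eta\sum_{s\le t}\big(2-\eta\|A_s\|_{x'}^2\big)\Delta_s^2+\|U_{t+1}\|_{x'}^2
=2B(H_{t+1},U_{t+1})-2\eta\sum_{s\le t}B(A_s,U_{s+1})\,\xi_s. \tag{5}
$$

**Proof.** The definitions give $U_1=0$ and

$$
H_{s+1}=H_s+\eta\xi_sA_s,\qquad U_{s+1}=U_s+\eta\Delta_sA_s,\qquad
\Delta_s=B(H_s,A_s)-\langle A_s,U_s\rangle_{x'} .
$$

Set $\Psi_s=2B(H_s,U_s)-\|U_s\|_{x'}^2$. Expanding,

$$
\Psi_{s+1}-\Psi_s=2\eta\Delta_s\big\{B(H_s,A_s)-\langle A_s,U_s\rangle_{x'}\big\}-\eta^2\Delta_s^2\|A_s\|_{x'}^2+2\eta\xi_sB(A_s,U_{s+1}).
$$

The expression in braces is $\Delta_s$. Summing over $s\le t$ proves the claim. ∎

Identity (5) plays the part of the ALEE identity in Section 2.2. It uses gradient steps in place of least squares updates, so that the conditional variance of $o_t$ does not depend on the data. The underlying energy calculation is familiar from the least mean squares algorithm [5] and from W-decorrelation [9]. The additional form $B$ records that the inner product changes with the dataset, and the privacy of $M$ makes $B$ small.

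### 3.2 Exceedance queries

Let each record be a curve, namely a step function $u:[0,1)\to[0,1]$ with rational breakpoints and values. For a reference curve $\tau$ of the same kind, define

$$
q_\tau(u)=\int_0^1\mathbf 1\{u(z)\ge\tau(z)\}\,dz. \tag{6}
$$

The query asks for the average fraction of time that a person's measurements spend at or above the reference. Call this family $\mathcal Q_{\rm exc}$. It does not depend on $n$ or $k$.

**Theorem 3.3.** *Let $\alpha,\varepsilon,\delta\in(0,1]$.*

*(a) There is a universal constant $C$ such that $k$ online queries from $\mathcal Q_{\rm exc}$ admit an $\alpha$-accurate, $(\varepsilon,\delta)$-private mechanism whenever*

$$
n\ge\frac{C}{\alpha^4\varepsilon}\log^2\frac{2k}{\alpha\varepsilon\delta}.
$$

*(b) Let $k\ge400^2$ and $\delta\le1/(100n)$. If $k$ adaptive queries from $\mathcal Q_{\rm exc}$ admit a $\frac1{100}$-accurate, $(\varepsilon,\delta)$-private mechanism on $n$ records, then*

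$$
n\ge\frac{k^{1/4}}{500\,\varepsilon}.
$$

The two parts are proved in Sections A.2 and A.3. For part (a), the mechanism inspects the curves at $O(\alpha^{-2}\log(k/\alpha))$ random times and answers a threshold query at each. A fixed list of queries cannot depend on these times.

For part (b), the mechanism takes the role of the unknown adaptive algorithm in [24]. The analyst splits time into about $\sqrt k$ intervals and treats them like the arms of a bandit. She keeps one score per interval, which measures how much the answers rely on the data there, and she stops asking about an interval once its score is large. The squared weights of each score sum to at most one, so an interval containing no data is rarely dropped. The weights of a retained interval sum to $\sqrt k$, so accuracy forces most intervals containing data to be dropped. She thereby learns about $\sqrt k$ attributes of the dataset, which privacy forbids unless $n\gtrsim k^{1/4}$.

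The scoring rule and the masking of the queries adapt interactive fingerprinting [14, 22], and the last step is the tracing argument of [4, 13, 23]. The failure of a random sample under adaptive queries has also been used to separate streaming models [17]. Here the interactive code traces *time intervals*, and its output is passed to a second code that traces *people*.

### 3.3 The worst-case gap

Define the price of adaptivity by

$$
\Pi(k)=\sup_{\mathcal X,\mathcal Q}\ \frac{n_{\rm ad}\big(\mathcal Q;k,\frac1{100},1,\frac1{100k}\big)}{n_{\rm on}\big(\mathcal Q;k,\frac1{200},1,\frac1{100k}\big)} .
$$

**Corollary 3.4.** *There are universal constants $c,C>0$ such that, for $k\ge400^2$,*

$$
\frac{c\,k^{1/4}}{\log^2k}\ \le\ \Pi(k)\ \le\ C\,k^{1/4}\log k .
$$

The upper bound is Theorem 3.1. The lower bound is Theorem 3.3, whose condition on $\delta$ holds whenever $n\le k$.

**Remark 3.5.** In the format of [3], take $\varepsilon=1$, $\delta=1/(100n)$ and error $1/100$. For large $n$, a dataset of $n$ records supports $2^{\Omega(\sqrt n)}$ online exceedance queries. The number of adaptive exceedance queries it supports is at most $O(n^4)$, and by Theorem 3.1 it is at least $\Omega(n^4/\log^{12}n)$. The separation persists if the online mechanism is held to any smaller constant error.

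## 4 Discussion

We have shown that the online and adaptive models differ exponentially for $[0,1]$-valued statistical queries, and that the worst-case ratio of their sample complexities is $k^{1/4}$ up to logarithms. The source of the gap is averaging. Threshold queries are easy in both models, but averages of threshold queries on different coordinates are easy only in the online model.

Three questions remain. The first is whether a separation holds for $\{0,1\}$-valued queries. The second is computational: mechanism (3) uses exact moments of the online mechanism, and we do not claim that it is efficient. The third concerns intermediate regimes. Our two bounds meet when $n_{\rm on}$ is polylogarithmic in $k$, and the best overhead may be smaller when $n_{\rm on}$ is a power of $k$.

# Appendix

## A Proof

We use the following consequence of the definition of privacy several times. If $P(E)\le e^\varepsilon P'(E)+\delta$ for all events $E$, then integrating over level sets gives

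$$
\int h\,dP\le e^\varepsilon\int h\,dP'+\delta\|h\|_\infty\qquad\text{for bounded }h\ge0. \tag{7}
$$

### A.1 Proof of Theorem 3.1

Fix a deterministic adaptive analyst, and put $\kappa=n_0/n\le1/2$. Supremum norms of functions of $t$ answers are taken over $[0,1]^t$.

**Accuracy.** For any fixed query sequence, the mean answer of $M$ is within $\alpha$ of the value of the query on the subsample. That value is unbiased for $q_t(x)$. Hence, for every sequence,

$$
|\langle A_t,1\rangle_x-q_t(x)|\le\alpha. \tag{8}
$$

Gram–Schmidt maps $A_1,\dots,A_k\in L^2(\mu_x)$ isometrically to vectors in $\mathbb R^k$, with the $t$-th vector determined by $x$ and $q_1,\dots,q_t$. These vectors are predictable and have length at most one. So Proposition 2.1 applies to $H_{t+1}-1=\sum_{s\le t}\eta A_s\xi_s$ with $V=1$. We also apply it to each $\xi_t$ separately. Since $\sigma\sqrt{2L}=\alpha/3$, the event

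$$
\mathcal E=\big\{|\xi_t|\le\alpha/3\ \text{ and }\ \|H_{t+1}-1\|_x\le\alpha/3\ \text{ for all }t\le k\big\}
$$

fails with probability at most $(2k+2)e^{-L}\le\alpha/3$. On $\mathcal E$, inequality (8) and Cauchy–Schwarz give $|o_t-q_t(x)|\le5\alpha/3$ for all $t$. Clipping does not increase the error and keeps it at most one. The expected maximum error is therefore at most $2\alpha$.

**A bound on $B$.** Let $x,x'$ differ in record $i$. We use the usual coupling for subsampling [10, 18]. For a fixed query sequence, write

$$
\mu_x=(1-\kappa)\nu_0+\kappa\nu_1,\qquad \mu_{x'}=(1-\kappa)\nu_0+\kappa\nu_1',
$$

where $\nu_0$ is the law given that $i$ is not sampled, and $\nu_1,\nu_1'$ are the laws given that it is. In a uniform subsample containing $i$, replace $i$ by a uniformly chosen unsampled index. This changes one record and produces a uniform subsample avoiding $i$. The privacy of $M$ then gives

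$$
\max\{\nu_1(E),\nu_1'(E)\}\le e\,\nu_0(E)+k^{-3/4}.
$$

By (7),

$$
|B(f,g)|\le\kappa\int|fg|\,d(\nu_1+\nu_1')\le2e\kappa\int|fg|\,d\nu_0+2\kappa k^{-3/4}\|f\|_\infty\|g\|_\infty .
$$

We have $\nu_0\le2\mu_x$ and $\nu_0\le2\mu_{x'}$, so Cauchy–Schwarz yields

$$
|B(f,g)|\le11\kappa\,\|f\|_x\|g\|_{x'}+2\kappa k^{-3/4}\|f\|_\infty\|g\|_\infty. \tag{9}
$$

This holds for every query sequence and all bounded $f,g$. In particular, it holds along every adaptive transcript.

**A budget for the weights $\Delta_t$.** Run the mechanism on $x$, and define $R_t\ge0$ by

$$
R_t^2=\eta\sum_{s\le t}\Delta_s^2+\|U_{t+1}\|_{x'}^2 .
$$

The quantities $\Delta_t$, $U_{t+1}$, $R_t$ and $B(A_t,U_{t+1})$ are determined by $\xi_1,\dots,\xi_{t-1}$. Moreover,

$$
\|U_{t+1}\|_\infty\le\eta\sum_{s\le t}|\Delta_s|\le\Big(\sum_{s\le t}\Delta_s^2\Big)^{1/2}\le k^{1/4}R_t .
$$

On $\mathcal E$ we also have $\|H_{t+1}\|_x\le2$ and $\|H_{t+1}\|_\infty\le2\sqrt k$. Inequality (9) now gives

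$$
|B(A_t,U_{t+1})|\le13\kappa R_t\ \text{ always},\qquad
|B(H_{t+1},U_{t+1})|\le26\kappa R_t\ \text{ on }\mathcal E. \tag{10}
$$

Put $r=90\kappa$. Let $T$ be the first $t$ with $R_t>r$, or $k+1$ if there is none. The weights

$$
\eta B(A_s,U_{s+1})\mathbf 1\{s<T\}\qquad\text{and}\qquad\Delta_s\mathbf 1\{s<T\}
$$

are predictable. They satisfy (2) with $V=(13\kappa r)^2$ and $V=\sqrt k\,r^2$, respectively. By Proposition 2.1, outside an event of probability at most $4e^{-L}$,

$$
\Big|\eta\sum_{s<T}B(A_s,U_{s+1})\xi_s\Big|\le5\kappa r,\qquad
\Big|\sum_{s<T}\Delta_s\xi_s\Big|\le\sigma k^{1/4}r\sqrt{2L}. \tag{11}
$$

Suppose that $\mathcal E$ and (11) hold and that $T\le k$. Since $\eta\|A_s\|_{x'}^2\le1$, the left side of (5) at $t=T$ is at least $R_T^2$. On the right side, separate the term $s=T$ from the sum and use (10), (11) and $\eta|\xi_T|\le1$. We obtain

$$
R_T^2\le52\kappa R_T+10\kappa r+26\kappa R_T\le88\kappa R_T,
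$$

which contradicts $R_T>90\kappa$. Hence $T=k+1$, and $\sum_t\Delta_t^2\le\sqrt k\,r^2$.

**Privacy.** Put $\rho=k^{1/4}r/\sigma$. The assumption on $n$ gives

$$
\rho\le\frac{90\sqrt{18}}{800}\cdot\frac{\varepsilon}{\sqrt L}\le\frac{\varepsilon}{2\sqrt L}.
$$

When $\mathcal E$ and (11) hold, equation (4) yields $\Lambda\le\rho\sqrt{2L}+\rho^2/2\le\varepsilon$. Thus

$$
\mathbb P_x(\Lambda>\varepsilon)\le(2k+6)e^{-L}\le\delta .
$$

It follows that $\mathbb P_x(E)\le e^\varepsilon\mathbb P_{x'}(E)+\delta$ for every event $E$ determined by $(o_1,\dots,o_k)$. The transcript is a function of this vector, so the proof is complete. ∎

### A.2 Proof of Theorem 3.3(a)

We use the threshold mechanism of [3], in the following weakened form.

**Theorem A.1 ([3]).** *There is a universal constant $C_0$ with the following property. For $\alpha,\beta,\varepsilon,\delta\in(0,1)$ and*

$$
n\ge \frac{C_0}{\alpha^2\varepsilon}\log\frac{2k}{\alpha\beta\varepsilon\delta},
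$$

*some $(\varepsilon,\delta)$-private mechanism answers $k$ adaptive, and hence $k$ online, threshold queries on a dataset in $[0,1]^n$ with all errors at most $\alpha$ with probability at least $1-\beta$.*

By reflection, the direction of the thresholds is immaterial. Let $m=\lceil8\alpha^{-2}\log(8k/\alpha)\rceil$, and draw $z_1,\dots,z_m$ independently and uniformly from $[0,1)$. For each $\ell$, run the mechanism of Theorem A.1 on $(x_i(z_\ell))_{i\le n}$, with parameters $(\alpha/4,\ \alpha/(4m),\ \varepsilon/m,\ \delta/m)$. On receiving $q_{\tau_t}$, submit the threshold $\tau_t(z_\ell)$ to copy $\ell$, and return the clipped average of the $m$ answers. The sample size in Theorem 3.3(a) suffices for every copy if $C$ is large enough.

For a fixed query sequence, basic composition [8] gives $(\varepsilon,\delta)$-privacy. For accuracy, let $F_t(z)=n^{-1}\sum_i\mathbf 1\{x_i(z)\ge\tau_t(z)\}$, so that $q_{\tau_t}(x)=\int_0^1F_t$. The functions $F_t$ do not depend on the points $z_\ell$. Hoeffding's inequality [6] therefore gives

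$$
\mathbb P\Big(\max_t\Big|\frac1m\sum_\ell F_t(z_\ell)-q_{\tau_t}(x)\Big|>\frac\alpha4\Big)\le2ke^{-m\alpha^2/8}\le\frac\alpha4 .
$$

All copies have error at most $\alpha/4$, except with probability $\alpha/4$. The expected maximum error is at most $\alpha/2+\alpha/2=\alpha$. ∎

### A.3 Proof of Theorem 3.3(b)

Let $D=\lfloor\sqrt k/400\rfloor\ge\sqrt k/800$. For a matrix $b\in\{0,1\}^{n\times D}$, whose rows are the records, let $v_j=n^{-1}\sum_ib_{ij}$. We first extract a private algorithm on such matrices from the adaptive mechanism.

**Lemma A.2.** *Under the hypothesis of Theorem 3.3(b), there is an $(\varepsilon,\delta)$-private algorithm $b\mapsto Y\in\{0,1\}^D$ such that, for every $b$,*

$$
\mathbb E\,Y_j\le e^{-8}\ \text{ whenever }v_j=0,
\qquad\text{and}\qquad
\Gamma:=\frac1D\sum_{j=1}^Dv_j\,\mathbb E(1-Y_j)\le0.22. \tag{12}
$$

**Proof.** Partition $[0,1)$ into equal intervals $I_1,\dots,I_D$. Independently of $b$, draw the following coins for $t\le k$ and $j\le D$:

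- independent fair bits $J_{t,j}$;
- independent $p_t$, uniform on $[0,1]$ and independent of $J$;
- bits $c_{t,j}$ that, given $J$ and $p$, are independent Bernoulli$(p_t)$.

Let $y_{t,j}=J_{t,j}$ if $c_{t,j}=1$, and $y_{t,j}=1-J_{t,j}$ otherwise. Give the mechanism the curves

$$
x_i(z)=b_{ij}\sum_{t=1}^k2^{-t}J_{t,j}\qquad\text{for }z\in I_j .
$$

The analyst keeps scores, starting from $Z_{0,j}=0$. Interval $j$ is *open* in round $t$ if $Z_{s,j}<2$ for all $s<t$, and $O_{t,j}$ denotes the indicator of this event. In round $t$ she submits the reference curve whose value on $I_j$ is

$$
\tau_t=\begin{cases}\sum_{s<t}2^{-s}J_{s,j}+2^{-t}&\text{if }O_{t,j}=y_{t,j}=1,\\[2pt]1&\text{otherwise.}\end{cases}
$$

After receiving $a_t$, she updates the scores by

$$
Z_{t,j}=\sum_{s\le t}w_{s,j}\,a_s\,(c_{s,j}-p_s),\qquad w_{s,j}=\frac{O_{s,j}}{\sqrt k}. \tag{13}
$$

The weights are predictable and satisfy $\sum_sw_{s,j}^2\le1$. The output is $Y_j=\mathbf 1\{\max_tZ_{t,j}\ge2\}$.

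Comparing binary expansions shows that $x_i\ge\tau_t$ on $I_j$ exactly when $b_{ij}O_{t,j}y_{t,j}J_{t,j}=1$. Since $y_{t,j}J_{t,j}=c_{t,j}J_{t,j}$, we have

$$
q_{\tau_t}(x)=\frac1D\sum_jO_{t,j}\,v_j\,J_{t,j}\,c_{t,j}. \tag{14}
$$

*Privacy.* Fix the analyst's coins. Her strategy is then deterministic and does not involve $b$. Changing one row of $b$ changes at most one curve, and $Y$ is a function of the transcript. Hence $Y$ is $(\varepsilon,\delta)$-private, and averaging over the coins preserves this.

*Intervals with $v_j=0$.* Let $\mathcal H_{t-1}$ be generated by the mechanism's randomness and all of the analyst's coins except $(J_{s,j},c_{s,j})_{s\ge t}$. Because $v_j=0$, the dataset does not involve any $J_{s,j}$. So the dataset and the first $t-1$ rounds are $\mathcal H_{t-1}$-measurable, and $a_t$ is determined by $\mathcal H_{t-1}$ and $y_{t,j}$.

The fair bit $J_{t,j}$ masks $c_{t,j}$: given $\mathcal H_{t-1}$ and $y_{t,j}$, the bit $c_{t,j}$ is still Bernoulli$(p_t)$. Under this conditioning, the increment of $Z_{t,j}$ has mean zero and lies in an interval of length at most $w_{t,j}$. By Hoeffding's lemma,

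$$
\exp\Big(8Z_{t,j}-8\sum_{s\le t}w_{s,j}^2\Big)
$$

is a supermartingale. If $Y_j=1$, it reaches $e^8$. The maximal inequality gives the first claim in (12).

*The sum of the scores.* Now condition on all of $J$, the mechanism's randomness, and the coins $(p_s,c_{s,\cdot})_{s<t}$. The set of open intervals is then fixed, and $a_t$ is a function of the bits $c_{t,j}$ with $j$ open. Its conditional mean $g(p)$ given $p_t=p$ is a polynomial. Differentiating the Bernoulli likelihood gives

$$
p(1-p)\,g'(p)=\mathbb E\Big[a_t\sum_jO_{t,j}(c_{t,j}-p)\ \Big|\ p_t=p\Big].
$$

Integration by parts gives $\int_0^1p(1-p)g'(p)\,dp=\int_0^1(2p-1)g(p)\,dp$. After removing the conditioning,

$$
\mathbb E\Big[a_t\sum_jO_{t,j}(c_{t,j}-p_t)\Big]=\mathbb E\big[(2p_t-1)a_t\big].
$$

Accuracy holds for each value of the analyst's coins, so $\mathbb E|a_t-q_{\tau_t}(x)|\le0.01$. Using (14) and $\int_0^1(2p-1)p\,dp=1/6$, we find

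$$
\mathbb E\big[(2p_t-1)a_t\big]\ge\frac1{6D}\sum_jv_j\,\mathbb E[O_{t,j}J_{t,j}]-0.01 .
$$

Since $O_{t,j}\ge1-Y_j$,

$$
\sum_tO_{t,j}J_{t,j}\ge\frac k2(1-Y_j)-\Big|\sum_tJ_{t,j}-\frac k2\Big|,
$$

and the absolute value has mean at most $\sqrt k/2$. Summing over rounds in (13) therefore gives

$$
\mathbb E\sum_jZ_{k,j}\ge\sqrt k\Big(\frac\Gamma{12}-0.01\Big)-\frac1{12}.
$$

On the other hand, a score moves by at most one per round and is frozen once it reaches two, so $Z_{k,j}\le3$. Hence

$$
\Gamma\le0.12+\frac{36D+1}{\sqrt k}\le0.22 .\qquad∎
$$

**Tracing a record.** It remains to show that (12) requires $n\gtrsim\sqrt D/\varepsilon$. Draw $r_1,\dots,r_D$ independently as follows. With probability $1/2$, set $r_j=1$. Otherwise, draw $r_j$ from the density $1/\{\pi\sqrt{r(1-r)}\}$ on $(0,1)$. Given these values, let the $b_{ij}$ be independent Bernoulli$(r_j)$. Define

$$
\phi_{ij}=\frac{b_{ij}-r_j}{\sqrt{r_j(1-r_j)}},\qquad G_i=\sum_jY_j\phi_{ij},
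$$

with $\phi_{ij}=0$ when $r_j=1$.

The function $g_j(r)=\mathbb E[Y_j\mid r_j=r]$ is a polynomial on $[0,1]$, because $Y$ depends on $r_j$ only through column $j$ of $b$. For $0<r<1$, the differentiation used above gives

$$
\mathbb E\Big[Y_j\sum_i\phi_{ij}\ \Big|\ r_j=r\Big]=\sqrt{r(1-r)}\;g_j'(r).
$$

The first part of (12) gives $g_j(0)\le e^{-8}$. Average the second part over $b$ and keep only the contribution of $r_j=1$, where $v_j=1$. This gives $(2D)^{-1}\sum_j\{1-g_j(1)\}\le0.22$. Consequently,

$$
\sum_{i=1}^n\mathbb E\,G_i=\frac1{2\pi}\sum_j\{g_j(1)-g_j(0)\}\ge\frac{0.56-e^{-8}}{2\pi}\,D\ge0.08\,D. \tag{15}
$$

Fix $i$. Let $Y'$ be the output of an independent run of the algorithm after row $i$ of $b$ is resampled given $r$. Put $G_i'=\sum_jY_j'\phi_{ij}$, with the original $\phi_{ij}$. Given $r$, the variables $\phi_{i1},\dots,\phi_{iD}$ are centered, mutually independent, and independent of $Y'$. Therefore $\mathbb EG_i'=0$ and $\mathbb E(G_i')^2\le D/2$, which implies

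$$
\mathbb E(G_i')_+=\mathbb E(G_i')_-\le\sqrt{D/8}.
$$

Both $|G_i|$ and $|G_i'|$ are at most $\sum_j|\phi_{ij}|$, whose mean is at most $D$. Condition on $r$ and the two neighboring matrices, apply (7) to the positive and negative parts, and take expectations. For $\varepsilon\le1$ this yields

$$
\mathbb E\,G_i\le(e^\varepsilon-e^{-\varepsilon})\sqrt{D/8}+2\delta D\le\varepsilon\sqrt D+2\delta D .
$$

Summing over $i$ and using (15) with $\delta\le1/(100n)$, we obtain $0.08D\le n\varepsilon\sqrt D+0.02D$. Thus

$$
n\ \ge\ \frac{0.06\sqrt D}{\varepsilon}\ \ge\ \frac{k^{1/4}}{500\,\varepsilon}.\qquad∎
$$
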